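\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mt}{\mathbb M_2}
\newcommand{\Hbb}{H^{\bullet,\bullet}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\prt}{part}

\title[Hogle's formulas for equivariant Grassmannians]
{A short proof of Hogle's formulas for equivariant Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Hogle's formulas for the $RO(C_2)$-graded cohomology of
$\Gr_k(\R^{n,1})$ and $\Gr_2(\R^{n,2})$ from one induction on Schubert cells,
without spectral sequences, Kronholm shifts or the freeness theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
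\tableofcontents

\section{Introduction}

Write $\R^{n,q}$ for $\R^n$ with the involution that negates $q$ coordinates.
This involution permutes $k$-planes, making $\Gr_k(\R^{n,q})$ a $C_2$-space.
Its $RO(C_2)$-graded Bredon cohomology with constant $\Z/2$ coefficients is free
over the cohomology of a point, by the freeness theorem of Kronholm \cite{Kr} and
Hogle and May \cite{HM}. That theorem does not locate the generators. Kronholm
found them for projective spaces, Dugger \cite{Du} for Grassmannians of a complete
universe, and Hogle \cite{Ho} for the two families $\Gr_k(\R^{n,1})$ and
$\Gr_2(\R^{n,2})$. Further individual cases are computed in \cite{Ho2}.

We give a short proof of both of Hogle's formulas, freeness included. It rests on
one observation: the connecting map for a Schubert cell factors through the
cohomology of the boundary of its Schubert variety. That boundary is a smaller
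complex, so by induction its cohomology is free on known generators, and the
connecting map is easily seen to kill each of them.

\subsection{Preliminaries}\label{prelim}

We write $H^{p,q}(X)$ for the cohomology of $X$ in degree $\R^{p,q}$. The bidegree
$(p,q)$ has \textbf{dimension} $p$, \textbf{weight} $q$ and \textbf{fixed-set
dimension} $p-q$. Apart from the axioms of a cohomology theory we use two standard
facts; see \cite[\S2]{Du} or \cite[\S2]{Kr}.

First, the nonzero homogeneous elements of $\Mt=\Hbb(\mathrm{pt})$ are
\[
\rho^i\tau^j\ \text{ in bidegree }(i,\,i+j)
\qquad\text{and}\qquad
\frac{\theta}{\rho^i\tau^j}\ \text{ in bidegree }(-i,\,-i-j-2),
\]
for $i,j\ge0$. These two families are the \textbf{top cone} and the
\textbf{lower cone}. In the top cone, only $1$ has weight $\le0$. In the lower
cone, every element has dimension $\le0$ and fixed-set dimension $\ge2$.

Second, there is a natural \textbf{forgetful map}
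$\psi:H^{p,q}(X)\to H^p_{\mathrm{sing}}(X;\Z/2)$, which commutes with connecting
maps and suspension. The one-point compactification $S^{p,q}$ of $\R^{p,q}$ has
reduced cohomology $\Sigma^{p,q}\Mt$, free on a class $\nu$ of bidegree $(p,q)$,
and $\psi(\nu)\ne0$.

\subsection{Formulas}

The \textbf{rank} of a free $\Mt$-module in bidegree $(p,q)$ is the number of its
free generators in that bidegree. For a partition
$\lambda=(0\le\lambda_1\le\dots\le\lambda_k)$, put $|\lambda|=\sum\lambda_i$ and
\[
\trace(\lambda)=\#\{i:\lambda_i+i>k\}.
\]
These count, respectively, all the boxes and the diagonal boxes of its Young
diagram. We write $\prt(p,k,m,q)$ for the number of such $\lambda$ with
$|\lambda|=p$, $\lambda_k\le m$ and $\trace(\lambda)=q$. The main results of
\cite{Ho} are the following.

\begin{thm}[Hogle]\label{one}
For $1\le k\le n$, the module $\Hbb(\Gr_k(\R^{n,1}))$ is free, of rank
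$\prt(p,k,n-k,q)$ in bidegree $(p,q)$.
\end{thm}

\begin{thm}[Hogle]\label{two}
For $n\ge6$, the module $\Hbb(\Gr_2(\R^{n,2}))$ is free, and its nonzero ranks
are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l}
q&\text{rank in bidegree }(p,q)\\ \hline
0&1\text{ for }p=0\\
1&1\text{ for }p=1,2\\
2&1\text{ for }p=2,\,n-1;\quad 2\text{ for }p=3\text{ and }5\le p\le n-2;
   \quad 3\text{ for }p=4\\
3&1\text{ for }p=5,\,n+1;\quad 2\text{ for }6\le p\le n\\
4&\lceil\frac{p-7}2\rceil\text{ for }8\le p\le n+1;\quad
   n-1-\lceil\frac p2\rceil\text{ for }n+2\le p\le 2n-4
\end{array}
\]
\end{thm}

The cases $n=3,4,5$ are obtained along the way. The infinite and complex versions
are deduced in Sections \ref{infinite} and \ref{complex}.

\subsection{Comment}

The proofs in \cite{Ho} use a trigraded spectral sequence whose pages need not be
free. To control it, Sections 3 and 4 of that paper develop the theory of
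Jack-o-lantern modules. Theorem \ref{two} also involves a nonzero differential,
which is detected by comparing two cell structures and resolved by the freeness
theorem and its formula for Kronholm shifts. Theorem \ref{split} below replaces
all of this. It is a relative statement, which lets us change the flag as the
Grassmannian grows. As a result every connecting map we meet is zero.

The combinatorial input is Hogle's, although we verify all of it here. The flags
we use come from \cite{Ho}, as do the identification of weight with trace and the
idea of combining containment of diagrams with fixed-set dimension and $\psi$.
The attachment in Section \ref{four} appears, for another purpose, in the warning
that ends \cite[\S6]{Ho}. Splitting off one cell at a time for degree reasons goes
back to Lewis \cite{Le}, whose criterion concerns even-dimensional cells and
compares each cell with all earlier ones. Basu, Dey and Karmakar \cite{BDK} obtain
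splittings for projective spaces by reordering the summands of the representation.

\section{Background on Schubert cells}\label{cells}

Choose a basis $e_1,\dots,e_n$ of a representation $V$ on which the involution
acts by $e_h\mapsto s_he_h$, with signs $s_h=\pm1$. A partition $\lambda$ with
$\lambda_k\le n-k$ has \textbf{jump sequence} $J=[j_1,\dots,j_k]$, where
$j_i=\lambda_i+i$. The \textbf{Schubert cell} $\Omega_\lambda\subset\Gr_k(V)$
consists of the planes with a basis of the form
\[
e_j+\sum_{h<j,\ h\notin J}x_{hj}\,e_h\qquad(j\in J).
\]
The numbers $x_{hj}$ are coordinates on $\Omega_\lambda$, and the involution
multiplies $x_{hj}$ by $s_hs_j$. So $\Omega_\lambda$ is a representation of
bidegree $(|\lambda|,w(\lambda))$, where
\begin{equation}\label{weight}
w(\lambda)=\#\{(h,j):h<j,\ h\notin J,\ j\in J,\ s_h\ne s_j\}.
\end{equation}
We use the following standard properties; see \cite[\S\S6--7]{MS}, and
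\cite[\S4]{Kr} for equivariance.
\begin{enumerate}
\item[(S1)] Each $\Omega_\lambda$ is the interior of a representation disc,
attached equivariantly to the union of the $\Omega_\mu$ with
$\mu\subsetneq\lambda$. Here $\mu\subseteq\lambda$ means that $\mu_i\le\lambda_i$
for all $i$.
\item[(S2)] The underlying CW complex has zero cellular differentials mod $2$.
\end{enumerate}
A \textbf{subcomplex} is a union of cells whose set of diagrams is closed under
passing to subdiagrams. For instance, the cells with $j_k\le m$ form the
subcomplex $\Gr_k(\langle e_1,\dots,e_m\rangle)$. By (S2), every pair of
subcomplexes has zero connecting map in singular cohomology mod $2$.

\section{A theorem splitting off cells}

\begin{defn}
A bidegree $(a,b)$ is \textbf{harmless} to $(p,q)$ if $b\le q$ and either
\[
\text{(i)}\ \ a-b\le p-q\qquad\text{or}\qquad\text{(ii)}\ \ a\ge p.
\]
We apply the same word to cells and generators having these bidegrees.
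\end{defn}

\begin{thm}\label{split}
Let $A\subseteq X$ be subcomplexes of $\Gr_k(V)$, with $\Hbb(A)$ free and $A$
possibly empty. Call the cells of $X$ outside $A$ \textbf{new}. Suppose that, for
each new cell $\Omega_\lambda$, all free generators of $\Hbb(A)$ and all new cells
$\Omega_\mu$ with $\mu\subsetneq\lambda$ are harmless to $\Omega_\lambda$. Then
\[
\Hbb(X)\cong\Hbb(A)\oplus
\bigoplus_{\Omega_\lambda\ \mathrm{new}}\Sigma^{|\lambda|,w(\lambda)}\Mt .
\]
\end{thm}

\begin{proof}
Induct on the number of new cells, the case $X=A$ being trivial. Take a new cell
$\Omega_\lambda$ with $\lambda$ maximal, and let $(p,q)$ be its bidegree. Put
\[
X'=X\setminus\Omega_\lambda,\qquad
B=A\cup\bigcup_{\mu\subsetneq\lambda}\Omega_\mu .
\]
These are subcomplexes with $A\subseteq B\subseteq X'$, and by induction the
conclusion holds for both. In particular $\Hbb(X')$ is free, and $\Hbb(B)$ is free
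on generators harmless to $(p,q)$.

The inclusion $(B\cup\Omega_\lambda,B)\subseteq(X,X')$ identifies the quotients of
the two pairs, each being $S^{p,q}$. By naturality, the connecting map of $(X,X')$
is therefore the composite
\[
\Hbb(X')\longrightarrow\Hbb(B)\xrightarrow{\ d\ }
\tilde H^{\bullet+1,\bullet}(S^{p,q}),
\]
where $d$ is the connecting map of $(B\cup\Omega_\lambda,B)$.

Let $x$ be a free generator of $\Hbb(B)$, of bidegree $(a,b)$. Then $dx=c\nu$ for
some $c\in\Mt$ of bidegree $(a+1-p,\,b-q)$. If $c$ were in the lower cone, we
would have $a<p$ and $a-b>p-q$, so both (i) and (ii) would fail. If $c$ were in
the top cone, then $b\le q$ would force $c=1$. The singular connecting map would
then send $\psi(x)$ to $\psi(\nu)\ne0$, contrary to (S2). Hence $c=0$.

Thus $d=0$, and
\begin{equation}\label{ses}
0\to\Sigma^{p,q}\Mt\to\Hbb(X)\to\Hbb(X')\to0
\end{equation}
is exact. It splits because $\Hbb(X')$ is free.
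\end{proof}

\section{Grassmannians $\Gr_k(\R^{n,1})$}\label{secone}

\begin{proof}[Proof of Theorem \ref{one}]
Order the basis so that $s_k$ is the only negative sign. Let $\lambda$ have jump
sequence $J$. Since $J$ has $k$ elements,
\[
\trace(\lambda)=\#\{j\in J:j>k\}=\#\{h\notin J:1\le h\le k\}.
\]
If $k\notin J$, then \eqref{weight} counts the pairs $(k,j)$ with $j$ in the first
of these sets. If $k\in J$, it counts the pairs $(h,k)$ with $h$ in the second.
In both cases $w(\lambda)=\trace(\lambda)$.

So the weight of $\Omega_\lambda$ is the number of diagonal boxes of $\lambda$,
and its fixed-set dimension is the number of off-diagonal boxes. A subdiagram has
no more boxes of either kind. Hence $\Omega_\mu$ is harmless to $\Omega_\lambda$
whenever $\mu\subseteq\lambda$. Theorem \ref{split}, with $A=\emptyset$, gives one
free generator of bidegree $(|\lambda|,\trace(\lambda))$ for each $\lambda$.
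\end{proof}

\section{Grassmannians $\Gr_2(\R^{n,2})$}\label{sectwo}

We prove Theorem \ref{two} by climbing the chain
\[
\Gr_2(\R^{3,1})\subset\Gr_2(\R^{4,2})\subset\Gr_2(\R^{n,2}).
\]
Theorem \ref{split} asks only for the generators of $\Hbb(A)$, however they were
found, so we may reorder the basis at each step. We name cells by their jump
sequences $[i,j]$.

\subsection{When $n=3$}

By Theorem \ref{one}, the cohomology of $\Gr_2(\R^{3,1})$ is free on generators of
bidegrees
\[
(0,0),\quad(1,1),\quad(2,1).
\]
This space is also $\Gr_2(\R^{3,2})$, since negating the involution does not
change its action on planes.

\subsection{When $n=4$}\label{four}

Use the signs ${-}{+}{+}{-}$ and take
$A=\Gr_2(\langle e_1,e_2,e_3\rangle)\cong\Gr_2(\R^{3,1})$. By \eqref{weight}, the
new cells $[1,4]$, $[2,4]$, $[3,4]$ have bidegrees $(2,2)$, $(3,2)$, $(4,2)$. In
the list
\begin{equation}\label{six}
(0,0),\quad(1,1),\quad(2,1),\quad(2,2),\quad(3,2),\quad(4,2)
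\end{equation}
each entry is harmless to all later ones. Indeed, the weights never decrease, the
pair $(2,1),(2,2)$ satisfies (ii), and every other pair satisfies (i). By Theorem
\ref{split}, $\Hbb(\Gr_2(\R^{4,2}))$ is free on generators of the bidegrees
\eqref{six}.

\subsection{When $n\ge5$}\label{five}

Use the signs ${+}{-}{+}{-}{+}\cdots{+}$ and take
$A=\Gr_2(\langle e_1,\dots,e_4\rangle)\cong\Gr_2(\R^{4,2})$. The new cells are the
$[i,j]$ with $i<j$ and $5\le j\le n$. Such a cell has dimension $i+j-3$. Its
weight $w_i$ depends only on $i$, as we see by counting the pairs in
\eqref{weight}:
\[
\begin{array}{l|ccccc}
i&1&2&3&4&\ge5\\ \hline
\text{pairs }(h,i)&0&1&1&2&2\\
\text{pairs }(h,j)&2&1&2&1&2\\ \hline
w_i&2&2&3&3&4
\end{array}
\]
Both $w_i$ and $i-w_i$ are weakly increasing in $i$. So a new cell $[i',j']$ with
$i'\le i$ and $j'\le j$ is harmless to $[i,j]$, by (i).

The generators \eqref{six} have weight at most $2\le w_i$. Their fixed-set
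dimension is at most $1$, except for $(4,2)$, where it is $2$. The new cells have
fixed-set dimension at least $2$, except for $[1,5]$, whose bidegree is $(3,2)$.
Thus (i) fails only for the generator $(4,2)$ and the cell $[1,5]$, and there (ii)
holds.

By Theorem \ref{split}, $\Hbb(\Gr_2(\R^{n,2}))$ is free on the generators
\eqref{six} together with one generator of bidegree $(i+j-3,w_i)$ for each new
cell.

\begin{proof}[Proof of Theorem \ref{two}]
It remains to count. The new cells with $i=1,2$ have weight $2$ and dimensions
$3,\dots,n-2$ and $4,\dots,n-1$. Those with $i=3,4$ have weight $3$ and dimensions
$5,\dots,n$ and $6,\dots,n+1$. Together with \eqref{six}, they give the rows
$q\le3$ of the table. The cells of weight $4$ have dimensions $8\le p\le2n-4$, and
those of dimension $p$ correspond to the integers $i$ with
\[
\max(5,\ p+3-n)\le i\le\lfloor p/2\rfloor+1 .
\]
There are $\lfloor p/2\rfloor-3=\lceil\frac{p-7}2\rceil$ of these when
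$p\le n+1$, and $n-1-\lceil p/2\rceil$ when $p\ge n+2$.
\end{proof}

\section{Infinite Grassmannians}\label{infinite}

\begin{cor}\label{inf}
The module $\Hbb(\Gr_k(\R^{\infty,1}))$ is free, of rank $\prt(p,k,\infty,q)$ in
bidegree $(p,q)$. The module $\Hbb(\Gr_2(\R^{\infty,2}))$ is free, and its rank in
each bidegree is the one given by Theorem \ref{two} for large $n$.
\end{cor}

\begin{proof}
Use the signs of Section \ref{secone} or Section \ref{five}. We can pass from each
finite Grassmannian to the preceding one by removing maximal new cells, and each
removal gives a split sequence \eqref{ses}. So the $\lim^1$ term vanishes, and the
cohomology of the union is the product of the modules $\Sigma^{p,q}\Mt$ over all
the generators. The weights $q$ are bounded, there are finitely many generators in
each dimension, and $\Mt$ is finite in each weight. Hence only finitely many
factors are nonzero in any one bidegree, and the product is a direct sum.
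\end{proof}

\section{Complex Grassmannians}\label{complex}

Let $\C^{n,q}=\R^{n,q}\otimes_\R\C$, with its complex linear involution.

\begin{cor}
Theorems \ref{one} and \ref{two} and Corollary \ref{inf} hold with $\C$ in place
of $\R$, once each summand $\Sigma^{p,q}\Mt$ is replaced by $\Sigma^{2p,2q}\Mt$.
\end{cor}

\begin{proof}
The coordinates $x_{hj}$ of Section \ref{cells} are now complex, so the bidegree
of every cell doubles. Property (S1) still holds (see \cite[Chapter 7]{FL}), and
(S2) holds because all cells have even dimension. Harmlessness is unaffected by
doubling both bidegrees, so the same proofs apply.
\end{proof}

\end{document}
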